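\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\title[Random triangular groups by elementary means]
{The three phases of a random triangular group by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{random group, Kazhdan's property (T), discrepancy, weight test}
\subjclass[2020]{Primary: 20P05; secondary: 20F05, 05C80}

\begin{document}

\begin{abstract}
Antoniuk, {\L}uczak and \'Swi\k{a}tkowski proved that the random triangular
group $\Gamma(n,p)$ is a.a.s.\ free for $p\le c/n^2$, has property (T) for
$p\ge C\log n/n^2$, and has neither property for
$C'/n^2\le p\le c'\log n/n^2$. We give short proofs of all three statements.
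Property (T) is derived from its definition, using one union bound and an
integral over level sets. No theorem on spectra of random graphs, matrix
concentration inequality or isoperimetric inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $S$ of $n$ generators, put $V=S\cup S^{-1}$, and let $W$ be the set
of cyclically reduced words of length three over $V$. A presentation
$\langle S|R\rangle$ with $R\subseteq W$ is \textit{triangular}. If each word
of $W$ is put into $R$ with probability $p=p(n)$, independently of the others,
we obtain the \textit{random triangular group} $\Gamma(n,p)$. An event holds
a.a.s.\ if its probability is $1-o(1)$ as $n\to\infty$. A word
\textit{involves} a generator $s$ if it contains $s$ or $s^{-1}$.

A theorem of \.Zuk \cite{Z}, whose proof was completed by Kotowski and
Kotowski \cite{KK}, gives Kazhdan's property (T) above density $1/3$, that is,
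for $p\ge n^{-2+\eps}$. Antoniuk, {\L}uczak and \'Swi\k{a}tkowski \cite{ALS}
found three phases at the critical density itself: the group is first free,
then neither free nor Kazhdan, and finally Kazhdan. For each phase their proof
imports a substantial theorem. These are, in turn, the component structure of
random hypergraphs \cite{SS}, the isoperimetric inequality for random groups
with its local-to-global principle \cite{O}, and Coja-Oghlan's estimate for
the Laplacian spectrum of a random graph \cite{CO}.

Here we do without all three. Freeness follows from a first moment count. For
the middle phase we assign explicit angles to the relations and apply the
classical weight test, which is a consequence of Euler's formula. For property
(T) we test the adjacency matrix of the link on vectors with entries $0,\pm1$,
and recover all other vectors by integration. The outcome is the following
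three theorems, which are the main results of \cite{ALS} with explicit
constants.

\begin{theorem}\label{th:free}
Let $c=1/500$. For $p\le c/n^2$ the group $\Gamma(n,p)$ is a.a.s.\ free.
\end{theorem}

\begin{theorem}\label{th:mid}
Fix $C'>1/8$ and $0<c'<1/24$. For $C'/n^2\le p\le c'\log n/n^2$, a.a.s.\ the
group $\Gamma(n,p)$ is not free and fails to have property~(T).
\end{theorem}

\begin{theorem}\label{th:T}
Let $C=30000$. For $p\ge C\log n/n^2$ the group $\Gamma(n,p)$ a.a.s.\ has
property~(T).
\end{theorem}

The value of $C$ is chosen for convenience. In Remark~\ref{rem:sharp} we show
that the same method works for every $C>1/24$, which is best possible.

\section{Proof of Theorem \ref{th:free}}

All we need is the following instance of a standard expansion estimate for
sparse random hypergraphs.

\begin{lemma}\label{lem:expand}
Let $p\le c/n^2$, where $c=1/500$. A.a.s.\ every nonempty set $R'\subseteq R$
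involves more than $3|R'|/2$ generators.
\end{lemma}

The theorem follows by eliminating generators, as in \cite{ALS}.

\begin{proof}[Proof of Theorem \ref{th:free}]
A nonempty set $R'\subseteq R$ has $3|R'|$ letters in total, so by
Lemma~\ref{lem:expand} some generator accounts for exactly one of them.
Deleting this generator and the relation involving it from a presentation with
relations $R'$ is a Tietze transformation. Starting from $R'=R$ and repeating,
we reach a presentation without relations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
If the assertion fails, then for some $1\le m\le n$ there are
$k=\lceil 2m/3\rceil$ relations written in a set of $m$ generators. For a
given $m$ this has probability at most
\[
\binom nm\frac{(8m^3p)^k}{k!}
\le\Big(\frac{en}{m}\Big)^m\Big(\frac{12ec\,m^2}{n^2}\Big)^{2m/3}
\le 2^{-m}\Big(\frac mn\Big)^{1/3},
\]
since $k!\ge(k/e)^k$ and $e(12ec)^{2/3}<1/2$. The sum over $m$ is
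$O(n^{-1/3})$.
\end{proof}

\section{Proof of Theorem \ref{th:mid}}\label{sec:mid}

We use the same two obstructions as \cite{ALS}: the Euler characteristic
excludes freeness, and an unused generator excludes property (T). The first
requires the presentation complex to be aspherical, which in \cite{ALS} is
deduced from the isoperimetric inequality. In our range it is enough to
inspect boundedly many relations at a time. An argument in a similar spirit
for random simplicial complexes is due to Costa and Farber \cite{CF}.

Graphs may have multiple edges, and two parallel edges form a cycle. The
\textit{link} $L$ of a triangular presentation is the graph on $V$ in which
each relation $abc$ contributes the edges $\{a^{-1},b\}$, $\{b^{-1},c\}$,
$\{c^{-1},a\}$, called its \textit{corners}. There are no loops, because
relations are cyclically reduced. We quote the triangular case of the weight
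test; see also Sieradski \cite{S}.

\begin{theorem}[Gersten \cite{G}]\label{th:weight}
Suppose that the corners of a triangular presentation have nonnegative weights
such that the three corners of each relation have total weight $1$ and each
cycle of $L$ has total weight at least $2$. Then the presentation complex is
aspherical.
\end{theorem}

The reason is that a reduced spherical diagram with $F$ triangles would have
total weight $F$, while each of its $2+F/2$ vertices would carry weight at
least $2$.

To choose the weights we use the bipartite \textit{incidence graph} $H$ on
$S\sqcup R$. Each of the three letters of a relation $r$ gives an edge of $H$
from $r$ to the corresponding generator. Call $H$ \textit{sparse} if none of
its subgraphs on at most $32$ vertices has more edges than vertices.

\begin{lemma}\label{lem:sparse}
If $p\le\log n/n^2$, then a.a.s.\ $H$ is sparse.
\end{lemma}

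\begin{proof}
Take a subgraph with more edges than vertices which contains $k\le32$
relations. Add the missing edges at these relations, with their endpoints.
Each edge brings at most one new vertex, so the resulting $3k$ edges still
outnumber the vertices. Hence the $k$ relations involve at most $2k-1$
generators. The expected number of such sets of relations is
$O(n^{2k-1}p^k)=O(\log^kn/n)$.
\end{proof}

\begin{lemma}\label{lem:asph}
If $H$ is sparse, then the presentation complex is aspherical.
\end{lemma}

\begin{proof}
Call a cycle of $H$ \textit{short} if its length is at most $10$, and let $Z$
be the union of the short cycles. A graph with all degrees at least two and
some degree at least three has more edges than vertices. Therefore the short
cycles are vertex-disjoint. For the same reason,
\begin{itemize}
\item[$(*)$] a non-backtracking walk with both ends in $Z$, whose first edge is
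not in $Z$, has at least $13$ inner vertices (counted with repetitions).
\end{itemize}
Indeed, otherwise the walk and the short cycles at its ends would form such a
graph on at most $12+20$ vertices.

A corner of a relation $r$ is determined by two of its three letters, so it
can be viewed as a walk of length two in $H$ with middle vertex $r$. If $r$
lies on a short cycle, give weight $1$ to the corner which follows that cycle
and weight $0$ to the other two. Give weight $1/3$ to the corners of all other
relations.

The corners of a cycle of $L$ concatenate to a closed walk $\omega$ in $H$.
This walk does not backtrack: an occurrence of a letter $b$ supplies one end of
a corner at $b$ and one at $b^{-1}$, so two different ends at the same vertex
of $L$ come from different edges of $H$. There are three cases.

If $\omega$ lies in $Z$, it has at least two corners, each of weight $1$. If
$\omega$ is disjoint from $Z$, it contains a cycle of length at least $12$,
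and so it has six corners of weight $1/3$. Otherwise $\omega$ leaves $Z$ and
later returns, and by $(*)$ it passes six corners of weight $1/3$ in between.
In each case the weight is at least $2$, so Theorem~\ref{th:weight} applies.
\end{proof}

The last ingredient is the second moment computation from \cite{ALS}.

\begin{lemma}\label{lem:unused}
If $p\le c'\log n/n^2$ for a constant $c'<1/24$, then a.a.s.\ some generator
is involved in no relation.
\end{lemma}

\begin{proof}
Let $Y$ be the number of such generators. At most $24n^2$ words involve a given
generator, and at most $48n$ involve two given generators. Thus
$\E Y\ge n(1-p)^{24n^2}\ge n^{1-24c'-o(1)}\to\infty$, and
\[
\frac{\E (Y^2)}{(\E Y)^2}\le\frac1{\E Y}+(1-p)^{-48n}\to1 .
\]
By Chebyshev's inequality, $Y>0$ a.a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mid}]
The binomial variable $|R|$ has mean $(8+o(1))n^3p$ and $8C'>1$, so a.a.s.\
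$|R|>n$. By Lemmas \ref{lem:sparse} and \ref{lem:asph}, the presentation
complex is a.a.s.\ aspherical. If its fundamental group were free, the complex
would be homotopy equivalent to a connected graph. This is impossible, as its
Euler characteristic is $1-n+|R|>1$.

Sending the generator found in Lemma~\ref{lem:unused} to $1$, and all others to
$0$, maps $\Gamma(n,p)$ onto $\mathbb Z$. Property (T) passes to quotients and
fails for $\mathbb Z$, so it fails for $\Gamma(n,p)$.
\end{proof}

\section{Proof of Theorem \ref{th:T}}

In \cite{ALS} the link is split into three graphs, each is compared with an
Erd\H{o}s--R\'enyi graph, and the estimate of \cite{CO} is carried back to the
link by perturbation arguments for normalized Laplacians. Dru\c{t}u and Mackay
\cite{DM} and de Laat and de la Salle \cite{LS}, who obtain stronger fixed point
properties, also pass through eigenvalues of Erd\H{o}s--R\'enyi graphs. One can
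shorten the reduction by quoting a matrix concentration inequality
\cite{Ol,T}, but that moves the work into the theory of matrix trace
inequalities. We estimate the whole link directly, using only scalar random
variables.

Let $N=2n$ and let $A$ be the adjacency matrix of the link $L$. Write $I$ for
the identity matrix, $J$ for the all-ones matrix and $\one$ for the all-ones
vector. For real symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive
semidefinite. A \textit{sign vector} is an element $x$ of $\{-1,0,1\}^V$, and
$|x|$ is the number of its nonzero entries.

Recall that a group has property (T) if each of its unitary representations
with almost invariant vectors has a nonzero invariant vector. Our first lemma
is a version of \.Zuk's criterion \cite{Z} which needs no normalization. We
include the standard proof, arranged as a quadratic inequality for the
Laplacian as in Ozawa \cite{Oz}.

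\begin{lemma}\label{lem:zuk}
Suppose that all degrees in the link of a triangular presentation are at least
$d_0$, and that $A\preceq\beta J+\lambda I$ with $\beta>0$ and $2\lambda<d_0$.
Then the group has property~(T).
\end{lemma}

\begin{proof}
Let $\pi$ be a unitary representation and let
$\Delta=\sum_{u\in V}(1-\pi(u))$, a positive operator. Given a vector $\xi$,
put $f_u=\xi-\pi(u)\xi$. Then
\[
\|f_{u^{-1}}\|=\|f_u\|,\qquad \sum_u f_u=\Delta\xi,\qquad
\sum_u\|f_u\|^2=2\langle\Delta\xi,\xi\rangle .
\]
For $abc\in R$ we have $\|f_{a^{-1}}-f_b\|=\|\pi(ab)\xi-\xi\|=\|f_c\|$, that is,
\[
2\,\mathrm{Re}\langle f_{a^{-1}},f_b\rangle=\|f_a\|^2+\|f_b\|^2-\|f_c\|^2 .
\]
Sum this over all corners. Since $\deg u$ is the number of occurrences of
$u^{\pm1}$ in $R$, we get
\begin{align*}
\sum_{u,v}A_{uv}\langle f_u,f_v\rangle
&=\sum_{abc\in R}\big(\|f_a\|^2+\|f_b\|^2+\|f_c\|^2\big)\\
&=\frac12\sum_u\deg u\,\|f_u\|^2\ \ge\ d_0\langle\Delta\xi,\xi\rangle .
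\end{align*}
The hypothesis on $A$, applied coordinatewise in an orthonormal basis, bounds
the left side by $\beta\|\Delta\xi\|^2+2\lambda\langle\Delta\xi,\xi\rangle$.
Hence $\Delta^2\ge\kappa\Delta$ with $\kappa=(d_0-2\lambda)/\beta>0$, and the
spectrum of $\Delta$ misses the interval $(0,\kappa)$. If $\pi$ has almost
invariant vectors, then $0$ belongs to the spectrum. Being isolated, it is an
eigenvalue, and for its eigenvector all the $f_u$ vanish.
\end{proof}

The next lemma reduces the bound on $A$ to sign vectors. Estimating eigenvalues
through discrepancy goes back to Kahn and Szemer\'edi \cite{FKS}. The closest
earlier statement is Lemma 3.3 of Bilu and Linial \cite{BL}, from whose proof we
take the distinction between nearby and distant scales. Working with nested
level sets, as in the proof of Cheeger's inequality, lets us dispense with
rounding and dyadic summation.

\begin{lemma}\label{lem:level}
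Let $\alpha,D>0$, and let $B$ be a real symmetric matrix whose rows have
$\ell^1$-norm at most $D$. If $x^{\top}By\le\alpha|x|$ for all sign vectors
with $|y|\le|x|$, then $B\preceq2\sqrt{\alpha D}\,I$.
\end{lemma}

\begin{proof}
Let $f\in\mathbb R^V$. For $t>0$ let $x_t(u)$ be the sign of $f(u)$ if
$|f(u)|>t$, and $0$ otherwise. Then
\[
f=\int_0^\infty x_t\,dt,\qquad \|f\|^2=\int_0^\infty 2t\,|x_t|\,dt .
\]
For $s<t$ the number $x_s^{\top}Bx_t$ is at most $\alpha|x_s|$, and also at
most $D|x_t|$. Put $\eps=\sqrt{\alpha/D}$. Using the first bound when
$t\le s/\eps$ and the second when $s<\eps t$, we obtain
\begin{align*}
f^{\top}Bf&=2\iint_{0<s<t}x_s^{\top}Bx_t\,ds\,dt\\
&\le2\int_0^\infty\frac s\eps\,\alpha|x_s|\,ds
  +2\int_0^\infty\eps t\,D|x_t|\,dt
=2\sqrt{\alpha D}\,\|f\|^2 .\qedhere
\end{align*}
\end{proof}

We shall apply this to $B=A-\E A$. To obtain a corner joining distinct vertices
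$u$ and $v$, one places $u^{-1}v$ or $v^{-1}u$ in one of three cyclic positions
and chooses the remaining letter. There are $N-1$ choices of that letter if
$v=u^{-1}$, and $N-2$ otherwise. So, if $P$ is the permutation matrix of
$u\mapsto u^{-1}$ and $n\ge2$, then
\begin{equation}\label{eq:mean}
\E A=6p\big((N-2)(J-I)+P\big)\preceq 6pN J,
\end{equation}
because $P\preceq I$. All vertices have the same expected degree
$d=(24+o(1))n^2p$.

\begin{lemma}\label{lem:disc}
Fix $0<\delta<1$ and let $p=3\delta^{-2}\log n/n^2$. A.a.s.\
$x^{\top}By\le\delta d|x|$ for all sign vectors $x,y$ such that $|y|\le|x|$ or
$y=\one$.
\end{lemma}

\begin{proof}
Fix sign vectors $x,y$ with $|x|=k\ge1$. For $w\in W$ let $A_w$ be the adjacency
matrix of the three corners of $w$, and put $z_w=x^{\top}A_wy$. Then
\[
x^{\top}By=\sum_{w\in W}z_w(1_{\{w\in R\}}-p).
\]
The number $|z_w|$ is at most the sum of the entries of $A_w$ in the $k$ rows
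where $x$ is nonzero. Hence $|z_w|\le6$ and $p\sum_w|z_w|\le dk$. By
independence and the inequality $1+t\le e^t$,
\begin{equation}\label{eq:mgf}
\E\exp(\theta x^{\top}By)\le
\exp\Big(p\sum_w\big(e^{\theta z_w}-1-\theta z_w\big)\Big)
\end{equation}
for every $\theta>0$. Take $\theta=\delta/12$. As $e^t-1-t\le t^2$ for
$|t|\le1$, the right side is at most $\exp(6\theta^2dk)$, and Markov's
inequality gives
\[
\Pr\big(x^{\top}By>\delta dk\big)\le e^{-\delta^2dk/24}.
\]
For a given $k$ there are at most $(2N)^k\big((2N+1)^k+1\big)\le(2N+1)^{2k}$
pairs to consider. The assertion therefore fails with probability at most
$\sum_{k\ge1}q^k$, where $q=(2N+1)^2e^{-\delta^2d/24}=n^{-1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:T}]
Adding relations preserves property (T), so we may take $p=C\log n/n^2$.
Assume the conclusion of Lemma~\ref{lem:disc} with $\delta=1/100$. The case
$|x|=1$, $y=\one$ says that all degrees of $L$ lie between $0.99d$ and $1.01d$.
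In particular, the rows of $B$ have $\ell^1$-norm at most $3d$.
Lemma~\ref{lem:level} with $\alpha=d/100$ and $D=3d$, together with
\eqref{eq:mean}, gives
\[
A\preceq 6pNJ+0.35\,d\,I .
\]
Since $2\cdot0.35<0.99$, Lemma~\ref{lem:zuk} completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
The condition of de Laat and de la Salle \cite{LS} corresponds to $C>1/8$, and
Hoffman, Kahle and Paquette \cite{HKP} point out that their spectral gap theorem
can be used to sharpen \cite{ALS} to a hitting time result. Lemmas
\ref{lem:zuk} and \ref{lem:level} are already enough for the optimal constant.

Fix $C>1/24$ and let $p=C\log n/n^2$. The number $X$ of relations involving a
generator $s$ is binomial with mean $\mu=(24C+o(1))\log n$, and
$X\le\deg s^{\pm1}\le3X$. By Chernoff's bound, the tail of $X$ beyond $t\mu$
has probability at most $\exp(-\mu(1-t+t\log t))$. This is $o(1/n)$ when the
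constant $t$ is small enough or large enough. So a.a.s.\ all degrees lie in
$[\gamma d,Kd]$, where $\gamma,K>0$ depend only on $C$.

Now fix $0<\delta<1$ and sign vectors with $|y|\le|x|=k$, $k\ge1$. Put
$\eta=\delta/36$ and $\ell=\log(eN/k)\ge1$, and use \eqref{eq:mgf} with
$\theta=\eta\ell/6$. At most $6k^2N$ of the numbers $z_w$ are nonzero, and the
power series shows that $e^t-1-t\le\eta^2e^{\ell}$ for $|t|\le\eta\ell$. For
large $n$ the right side of \eqref{eq:mgf} is thus at most
$\exp(6epN^2\eta^2k)\le\exp(3\eta^2dk)$, whence
\[
\Pr\big(x^{\top}By>\delta dk\big)\le
e^{3\eta^2dk-6\eta^2dk\ell}\le e^{-3\eta^2dk\ell}.
\]
There are at most $\big(3^k\binom Nk\big)^2\le e^{5k\ell}$ pairs for each $k$,
and $d\to\infty$. So a.a.s.\ Lemma~\ref{lem:level} applies with
$\alpha=\delta d$ and $D=(K+1)d$. If $\delta$ is so small that
$4\sqrt{\delta(K+1)}<\gamma$, then \eqref{eq:mean} and Lemma~\ref{lem:zuk} yield
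property (T). In view of Lemma~\ref{lem:unused}, the sharp threshold for
property (T) is $\log n/(24n^2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALS} S.~Antoniuk, T.~{\L}uczak, J.~\'Swi\k{a}tkowski,
\textit{Random triangular groups at density $1/3$},
Compos. Math. 151 (2015), 167--178; arXiv:1308.5867.

\bibitem{BL} Y.~Bilu, N.~Linial,
\textit{Lifts, discrepancy and nearly optimal spectral gap},
Combinatorica 26 (2006), 495--519; preprint version arXiv:math/0312022.

\bibitem{CO} A.~Coja-Oghlan,
\textit{On the Laplacian eigenvalues of $G_{n,p}$},
Combin. Probab. Comput. 16 (2007), 923--946.

\bibitem{CF} A.~E.~Costa, M.~Farber,
\textit{The asphericity of random $2$-dimensional complexes},
arXiv:1211.3653.

\bibitem{DM} C.~Dru\c{t}u, J.~M.~Mackay,
\textit{Random groups, random graphs and eigenvalues of $p$-Laplacians},
Adv. Math. 341 (2019), 188--254; arXiv:1607.04130.

\bibitem{FKS} J.~Friedman, J.~Kahn, E.~Szemer\'edi,
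\textit{On the second eigenvalue in random regular graphs},
Proc. 21st ACM Symposium on Theory of Computing (1989), 587--598.

\bibitem{G} S.~M.~Gersten,
\textit{Reducible diagrams and equations over groups},
Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 15--73.

\bibitem{HKP} C.~Hoffman, M.~Kahle, E.~Paquette,
\textit{Spectral gaps of random graphs and applications},
arXiv:1201.0425.

\bibitem{KK} M.~Kotowski, M.~Kotowski,
\textit{Random groups and property (T): \.Zuk's theorem revisited},
J. Lond. Math. Soc. 88 (2013), 396--416; arXiv:1106.2242.

\bibitem{LS} T.~de Laat, M.~de la Salle,
\textit{Banach space actions and $L^2$-spectral gap},
Anal. PDE 14 (2021), 45--76; arXiv:1705.03296.

\bibitem{Ol} R.~I.~Oliveira,
\textit{Concentration of the adjacency matrix and of the Laplacian in random
graphs with independent edges}, arXiv:0911.0600.

\bibitem{O} Y.~Ollivier,
\textit{A January 2005 invitation to random groups},
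Ensaios Matem\'aticos 10, Sociedade Brasileira de Matem\'atica, 2005.

\bibitem{Oz} N.~Ozawa,
\textit{Noncommutative real algebraic geometry of Kazhdan's property (T)},
J. Inst. Math. Jussieu 15 (2016), 85--90.

\bibitem{SS} J.~Schmidt-Pruzan, E.~Shamir,
\textit{Component structure in the evolution of random hypergraphs},
Combinatorica 5 (1985), 81--94.

\bibitem{S} A.~J.~Sieradski,
\textit{A coloring test for asphericity},
Quart. J. Math. Oxford 34 (1983), 97--106.

\bibitem{T} J.~A.~Tropp,
\textit{User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. 12 (2012), 389--434.

\bibitem{Z} A.~\.Zuk,
\textit{Property (T) and Kazhdan constants for discrete groups},
Geom. Funct. Anal. 13 (2003), 643--670.

\end{thebibliography}

\end{document}
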